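\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\prob}[1]{\operatorname{Pr}\left[#1\right]}
\newcommand{\eps}{\varepsilon}

\title{Rows, Columns, and the Probability of Choosing the Best}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer receives independent offers from known, possibly different, distributions. The offers come in random order, and the buyer wants to stop at the best one. Esfandiari, HajiAghayi, Lucier, and Mitzenmacher proved that the success probability $0.5801$ of the i.i.d.\ case can be approached if no single distribution is likely to produce the best offer. Nuti removed this assumption by extending Gilbert and Mosteller's formula for the success probability.

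We give a coupling proof that needs neither the assumption nor a formula. We draw one random array whose row maxima form the given instance and whose column maxima are i.i.d. The two sequences have the same maximum in the same column, and the best value in the earlier columns is no larger in the first sequence than in the second. This makes the given instance the easier one, up to an error that vanishes as the array gets wider.
\end{abstract}

\section{Introduction}

Suppose that $n$ numbers are drawn independently from known distributions, shuffled, and shown to us one at a time. We may keep only one, a number that we pass over is lost, and we win if the number we keep is the largest. For example, a seller may know what each of $n$ customers tends to bid without knowing who will call first. This is the \emph{best-choice prophet secretary problem}.

\paragraph{Secretaries with Known Distributions}
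Gilbert and Mosteller~\cite{GM66} solved the i.i.d.\ case, where the optimal success probability decreases to $0.580164\ldots$ as the sequence gets longer. The main theorem of Esfandiari, HajiAghayi, Lucier, and Mitzenmacher~\cite{EHLM20} transfers this guarantee, with a small loss, to different distributions. It requires a \emph{no-superstars} assumption, which says that each distribution has only a small chance of producing the maximum. Their proof cuts the sequence into blocks, rounds the values, and uses concentration for sampling without replacement to show that the block maxima are nearly i.i.d.

The simplest proof we know of is due to Nuti~\cite{Nuti22}, and it needs no such assumption. Nuti follows the calculation of Gilbert and Mosteller. For every $i\le r<n$, he expresses as a difference of two terms the probability that the best of the first $r$ values is rejected at step $i$ and the maximum arrives at step $r+1$. He bounds one term by applying the AM--GM inequality over all $r$-element subsets of the distributions. Summing gives a lower bound on the success probability that is exact in the i.i.d.\ case.

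\paragraph{Our Contributions}
We replace the calculation by a coupling. No success probability is computed, and the comparison with the i.i.d.\ case rests on the fact that the maximum of a set is at least the maximum of a subset. We obtain the theorem of~\cite{EHLM20} in full, with a smaller loss and without the no-superstars assumption. This includes the unconditional bound $0.5801$, which was first proved by Nuti. What is new here is the proof.

\subsection{Results and Techniques}

We show that an optimal rule for $N$ i.i.d.\ values can be run on any instance, of any size $n$, at a cost of at most $H_N/N$ in success probability, where $H_N=1+\frac12+\dots+\frac1N$. We are free to take $N$ as large as we like. The algorithm spreads the arrivals over $N$ random time slots and uses the $j$th i.i.d.\ threshold in slot $j$. It needs only $n$ and the distribution of the maximum, and it never asks which distribution a value came from.

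\subsection{Coupling Technique}

A draw from a distribution function $F$ can be generated as the largest of $N$ independent draws from $F^{1/N}$. This splitting appears in the single-threshold analysis of~\cite{EHLM20}, and Harb~\cite{Harb} develops it under the name \emph{sharding}. In those works it is a step toward a Poisson approximation.

We write the pieces of the $i$th value in row $i$ of an array, and take \emph{the column of the largest piece as that value's arrival slot}. The column maxima are then an exactly i.i.d.\ sequence, defined on the same probability space and the same time axis as the instance. For example:
\[
\begin{array}{r|cccc}
\text{slot} & 1&2&3&4\\ \hline
\text{row }1 & 3&\mathbf{6}&1&4\\
\text{row }2 & 8&5&\mathbf{12}&2\\
\text{row }3 & 7&9&10&\mathbf{11}\\ \hline
\text{column maxima} & 8&9&12&11
\end{array}
\]
The real player sees the bold entries, and the i.i.d.\ player sees the bottom line. Both find the maximum in slot $3$. To reach it, the real player must resist a $6$, while the i.i.d.\ player must resist a $9$.

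\subsection{Outline of Paper}

Section~\ref{sec:notation} fixes notation and recalls the i.i.d.\ result. Section~\ref{sec:main} contains the algorithm and the entire proof. Section~\ref{sec:conclusion} lists open problems, and Appendix~\ref{sec:related} gives further credits.

\section{Notation}\label{sec:notation}

An instance consists of distribution functions $F_1,\dots,F_n$. The values $x_i\sim F_i$ are independent, and they are presented in a uniformly random order that is independent of the values. An algorithm \emph{succeeds} if it selects a largest value. As in~\cite{EHLM20,Nuti22}, we take the distributions to be continuous, so that ties have probability zero.\footnote{This loses no generality. Let $\bar F=\frac1n\sum_i F_i$, and replace each observed value $x$ by a fresh uniform point of $[\bar F(x-),\bar F(x)]$. The new values are independent. Their distributions are continuous, because the average of these distributions is uniform on $[0,1]$. Almost surely the largest new value comes from a largest old value.}

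A \emph{record} is a value larger than all values presented before it. Given a nonincreasing sequence of thresholds in $[-\infty,\infty]$, the \emph{record rule} selects the first record that exceeds its threshold. Like the earlier proofs, we take the solution of the i.i.d.\ problem as known.

\begin{fact}[\cite{GM66,Sam91}; see also \cite{GKS}]\label{fact:iid}
For $N$ i.i.d.\ values from a known continuous distribution, the highest possible success probability is a number $v_N$ that does not depend on the distribution. It is attained by a record rule with thresholds $\tau_1\ge\dots\ge\tau_N$. As $N\to\infty$, $v_N$ decreases to $v=0.580164\ldots$.
\end{fact}

\section{Best-Choice Prophet Secretary with Multiple Thresholds}\label{sec:main}

Our goal is the following theorem.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$ and $N\ge1/\gamma^2$. Suppose that some algorithm selects the maximum of $N$ i.i.d.\ continuous values with probability at least $\alpha$. Then every instance of the best-choice prophet secretary problem has an algorithm that succeeds with probability at least $\alpha-2\gamma$. Moreover, every instance has an algorithm that succeeds with probability at least $v=0.580164\ldots$.
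\end{theorem}

The main theorem of~\cite{EHLM20} (Theorem~8 in the arXiv version) has $13\gamma$ in place of $2\gamma$. It assumes in addition that the i.i.d.\ algorithm is threshold-based, and that each $x_i$ is the maximum with probability at most $\eps=\gamma^{10}/(24\log(2/\gamma^2))$. Its statement leaves the length $N$ of the i.i.d.\ sequence implicit, and its proof uses $N=2/\gamma^2$. Theorem~\ref{thm:main} covers this choice and the limit $N\to\infty$. It also covers $N=n$, since their assumption forces $n\ge1/\eps\ge1/\gamma^2$. The last sentence of Theorem~\ref{thm:main} contains their Theorem~9, which says that the single-threshold bound $0.5173\ldots$ can be beaten on every instance.

\subsection{An Algorithm with Random Slots}

Fix $N$ and thresholds $\tau_1\ge\dots\ge\tau_N$.

\begin{quote}
\textbf{Algorithm 1.} Draw $n$ independent uniform \emph{slots} from $\{1,\dots,N\}$, sort them in nondecreasing order, and give the $k$th slot in the list to the $k$th arrival. Run the record rule, using threshold $\tau_j$ for every value in slot $j$.
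\end{quote}

Equivalently, each $x_i$ receives an independent uniform slot $s_i$, and the values arrive in order of slot, in random order within a slot. Indeed, by symmetry the arrival order produced in this way is uniform, and it is independent of the values and of the sorted list of slots.

We use one deterministic observation, which goes back to~\cite{GM66} and is also used in~\cite{Nuti22}.

\begin{lemma}\label{lem:record}
On a sequence of distinct values, a record rule succeeds if and only if the maximum exceeds its threshold and the largest value before the maximum, if there is one, does not exceed its own threshold.
\end{lemma}

\begin{proof}
The largest value before the maximum is a record, so if it exceeds its threshold, the rule stops too early. If it does not, the rule reaches the maximum: the values before it are smaller and face thresholds at least as high, and the values between it and the maximum are not records.
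\end{proof}

\subsection{Comparison with the I.I.D.\ Setting}

\begin{theorem}\label{thm:coupling}
Let $G=(F_1\cdots F_n)^{1/N}$. If the record rule with thresholds $\tau_1\ge\dots\ge\tau_N$ succeeds with probability $\alpha$ on $N$ i.i.d.\ draws from $G$, then Algorithm~1 succeeds with probability at least $\alpha-H_N/N$ on the instance $F_1,\dots,F_n$.
\end{theorem}

\begin{proof}
Draw an $n\times N$ array of independent entries, where the entries of row $i$ have distribution function $F_i^{1/N}$. Let $x_i$ be the maximum of row $i$, let $s_i$ be the column containing it, and let $y_j$ be the maximum of column $j$. The $y_j$ are i.i.d.\ draws from $G$. The $x_i$ are independent draws from the $F_i$, and by symmetry within each row the $s_i$ are independent uniform slots, independent of the $x_i$. So we may run the record rule on the $y_j$, and Algorithm~1 on the $x_i$ with slots $s_i$.

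Both sequences have the same maximum $M$, in the same column $J$. With $\max\emptyset=-\infty$, put
\[
X=\max\{x_i: s_i<J\},\qquad Y=\max\{y_j: j<J\}.
\]
Then $X\le Y$, because $Y$ is the largest of \emph{all} entries in the first $J-1$ columns.

Call an entry \emph{low} if it is at most the threshold of its column, and count $-\infty$ as low. Given $J$, permuting the first $J-1$ columns changes neither the distribution of the array nor the numbers $M,X,Y$. Hence, given $(J,M,X,Y)$, each of $X$ and $Y$, when finite, lies in a uniformly random one of these columns. A smaller number is low in at least as many columns as a larger one, so
\[
\prob{M>\tau_J\text{ and $X$ is low}}\;\ge\;\prob{M>\tau_J\text{ and $Y$ is low}}\;=\;\alpha,
\]
where the equality is Lemma~\ref{lem:record}.

By the same lemma, Algorithm~1 succeeds on the event on the left, unless slot $J$ also holds some $x_i\ne M$ that exceeds $X$. For this to happen, the best of the values $x_i\ne M$ with $s_i\le J$ must have slot exactly $J$. Condition on all the $x_i$, on $J$, and on which other values have $s_i\le J$. The slots of those values are uniform on $\{1,\dots,J\}$, so the exception has conditional probability at most $1/J$. Since $J$ is uniform on $\{1,\dots,N\}$, its total probability is at most $H_N/N$.
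\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:coupling} to the optimal thresholds for $G$ given by Fact~\ref{fact:iid}. Algorithm~1 then succeeds with probability at least $v_N-H_N/N$. This is at least $\alpha-2\gamma$, because $v_N\ge\alpha$ and $H_N\le2\sqrt N$. Letting $N\to\infty$ with the instance fixed shows that the supremum of the success probability over all algorithms is at least $v$. As in any finite-horizon stopping problem with bounded reward, backward induction attains this supremum.
\end{proof}

For a concrete choice, Algorithm~1 with $N=10^6$ succeeds with probability greater than $0.5801$ on every instance. By Fact~\ref{fact:iid}, no constant larger than $v$ holds for all instances.

\section{Conclusion and Open Problems}\label{sec:conclusion}

The transfer from identical to different distributions can be read off a single array, by comparing its row maxima with its column maxima. Each step of the proof of Theorem~\ref{thm:coupling} remains valid after conditioning on $M$. The comparison therefore also holds conditionally on the value of the maximum.

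Nuti's calculation yields two refinements that go beyond the theorem of~\cite{EHLM20} and that we do not reprove. It gives the sharp bound $v_n$ for each fixed $n$, and it allows a form of negative dependence among the values. Is there a coupling proof of either? It would also be interesting to know whether the array gives a reduction to the i.i.d.\ case when the goal is to select one of the $k$ largest values.

\begin{thebibliography}{EHLM20}

\bibitem[CSZ21]{CSZ21}
Jos\'e Correa, Raimundo Saona, and Bruno Ziliotto.
\newblock Prophet secretary through blind strategies.
\newblock {\em Mathematical Programming}, 190:483--521, 2021.

\bibitem[EHLM20]{EHLM20}
Hossein Esfandiari, MohammadTaghi HajiAghayi, Brendan Lucier, and Michael Mitzenmacher.
\newblock Prophets, secretaries, and maximizing the probability of choosing the best.
\newblock In {\em AISTATS}, 2020. arXiv:1910.03798.

\bibitem[GC26]{GC26}
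Alexander Gnedin and Marcos C.~S. Carreira.
\newblock The memoryless best-choice problem.
\newblock arXiv:2607.16145, 2026.

\bibitem[GKS21]{GKS}
Alexander Gnedin, Patryk Kozie{\l}, and Ma{\l}gorzata Sulkowska.
\newblock Running minimum in the best-choice problem.
\newblock arXiv:2110.05338, 2021.

\bibitem[GM66]{GM66}
John~P. Gilbert and Frederick Mosteller.
\newblock Recognizing the maximum of a sequence.
\newblock {\em J. Amer. Statist. Assoc.}, 61:35--73, 1966.

\bibitem[Gne96]{Gne96}
Alexander Gnedin.
\newblock On the full information best-choice problem.
\newblock {\em J. Appl. Probab.}, 33:678--687, 1996.

\bibitem[Har23]{Harb}
Elfarouk Harb.
\newblock New prophet inequalities via Poissonization and sharding.
\newblock arXiv:2307.00971, 2023.

\bibitem[Nut22]{Nuti22}
Pranav Nuti.
\newblock The secretary problem with distributions.
\newblock In {\em IPCO}, 2022. arXiv:2012.02888.

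\bibitem[Sam91]{Sam91}
Stephen~M. Samuels.
\newblock Secretary problems.
\newblock In {\em Handbook of Sequential Analysis}, pages 381--405. Marcel Dekker, 1991.

\end{thebibliography}

\appendix
\section{Further Related Work}\label{sec:related}

Several ingredients above are borrowed. Random arrival times are a standard device in random-order problems. Thresholds that depend only on time and on the distribution of the maximum are the blind strategies of Correa, Saona, and Ziliotto~\cite{CSZ21}, and Nuti's algorithm~\cite{Nuti22} already combines them with the record condition. The uniform position of the best earlier value is the symmetry behind the classical secretary analysis.

Comparing the instance with the maxima of time blocks is the plan of~\cite{EHLM20}, where those maxima are only approximately i.i.d. Gnedin~\cite{Gne96} obtains an exactly i.i.d.\ sequence by taking the best point of a planar Poisson process in each time slot; see also~\cite[Section~3.2]{GKS}. Our column maxima are a finite version of that construction. To our knowledge, coupling them with the row maxima to compare the two best-choice problems is new.

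Finally, the threshold-based algorithms of~\cite{EHLM20} are defined without the record condition. For $N>2$, rules of that kind achieve strictly less than $v_N$; see Gnedin and Carreira~\cite{GC26}. Theorem~\ref{thm:main} allows an arbitrary i.i.d.\ algorithm, so it applies with or without the condition.

\end{document}
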